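\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{fact}[prop]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\widetilde{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp exponent in the Nilpotence Growth Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medvedovsky proved that certain degree-lowering recursion operators on a polynomial algebra over a finite field kill $y^n$ after $O(n^\alpha)$ applications, for some $\alpha<1$. We find the sharp form of this bound in characteristic $p$. The leading form of the recursion determines an explicit digit function $c(n)\asymp n^{\alpha}$ that bounds the nilpotence index of $y^n$, and a generic operator attains this bound for every $n$. For empty-middle recursions of order $p^s$, with $p$ or $s$ odd, the exponent is attained over $\F_p$. We also extend sublinear growth to rings of $S$-integers in global function fields.
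\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the exponent in Medvedovsky's Nilpotence Growth Theorem (NGT) \cite{Med}. Let $K$ be a field of characteristic $p$, and let $T$ be a degree-lowering linear operator on $K[y]$. Suppose that the sequence $\{T(y^n)\}_n$ satisfies a linear recursion whose companion polynomial $P\in K[X,y]$ is monic of degree $d$ in $X$ and has total degree $d$. The NGT says that if $K$ is finite and $P$ contains the monomial $y^d$, then the nilpotence index $N_T(y^n)$ is $O(n^\alpha)$ for some $\alpha<1$.

Let $H$ be the homogeneous part of $P$ of degree $d$, and put $h(X)=H(X,1)$. We say that $h$, or $T$, has \emph{type} $(e,m)$ if the roots of $h$ are nonzero, their ratios generate a group of finite order $e$, and their largest multiplicity is $m$. The \emph{period} is $\pi=em$. Every operator in the NGT has a type. For $\pi\ge2$ with $(p,\pi)\ne(2,2)$, take the base-$p$ digits $\lambda_i$ of $1-1/\pi$ (the terminating expansion, if there is one), and define $\beta\in(1,p)$ and $\alpha_p(\pi)$ by
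\begin{equation}\label{eq:alpha}
1-\frac1\pi=\sum_{i\ge1}\lambda_ip^{-i},\qquad \sum_{i\ge1}\lambda_i\beta^{-i}=1,\qquad \alpha_p(\pi)=\frac{\log\beta}{\log p}.
\end{equation}

\begin{thmA}[Sharp NGT; see also Theorems \ref{thm:upper}--\ref{thm:prime}]\label{thm:A}
Let $\pi\ge2$ and $(p,\pi)\neq(2,2)$.
\begin{enumerate}
\item Every operator of period $\pi$ over a field of characteristic $p$ satisfies $N_T(y^n)\ll n^{\alpha_p(\pi)}$.
\item For every type of period $\pi$, some operator of that type, over some field of characteristic $p$, satisfies $N_T(y^n)\asymp n^{\alpha_p(\pi)}$.
\item If $\pi=p^s$ with $p$ or $s$ odd, then some operator on $\F_p[y]$ with companion polynomial $X^\pi-y^\pi-y^{\pi-1}$ satisfies $N_T(y^n)\gg n^{\alpha_p(\pi)}$ for infinitely many $n$.
\end{enumerate}
\end{thmA}

The exponent obtained in \cite{Med} is $\log(b-1)/\log b$, where $b\ge\pi$ is a power of $p$. Ours is never larger, and it is strictly smaller whenever $b>p$. As $\pi\to\infty$, the saving $1-\alpha$ improves from $O(1/(\pi\log\pi))$ to
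\begin{equation}\label{eq:asymp}
1-\alpha_p(\pi)\sim\frac{p-1}{p\log p}\cdot\frac1\pi .
\end{equation}
By part (3), no single exponent below $1$ works for all operators in the NGT over $\F_p$.

For (1) we construct a function $c:\N\to\N$, a weighted sum of digits, that is lowered by $T$. For (2) we show that one chain of monomials, along which $c$ drops by one at each step, cannot cancel against any other chain when the coefficients are generic. Over $\F_p$ the chains do interfere. For (3) we therefore count the longest ones modulo $p$, and the count turns out to be a product of nonzero factors.

{\bf Earlier work:} The NGT was developed in \cite{MedThesis, Med} to bound the dimensions of mod-$p$ Hecke algebras, following work of Nicolas and Serre \cite{NS} for $p=2$. The idea of a digit ``content'' lowered by $T$ is due to Bella\"iche \cite[appendix]{BK} and Medvedovsky. Her induction along Frobenius powers of the recursion, which she credits to Gerbelli-Gauthier \cite{GG}, is reused in subsection~\ref{sec:ppower}.

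In \cite[\S10.2]{Med} she asks how far her exponent is optimal. Her computations suggest that it is optimal in order $p$, but not in order $p^s$ for $s\ge2$. Theorem~\ref{thm:A} confirms both observations in the case of the main theorem ($D=1$ in her notation), and identifies the correct value. In \cite[\S5]{Med} she also asks for an NGT over rings of $S$-integers, and Theorem~\ref{thm:curves} provides one.

The later work we know of concerns Hecke operators. Truong \cite{Tru} proves square-root bounds in the level aspect by representation theory. Boylan and Swati \cite{BS} prove linear bounds for specific operators. They also conjecture digit formulas similar in shape to our $c$, with exponents $\log_5\frac{3+\sqrt{17}}2$ and $\log_7\frac{5+\sqrt{33}}2$. These numbers are $\alpha_5(3)$ and $\alpha_7(4)$.

{\bf What is not proved:} Part (2) uses transcendental coefficients. Over finite fields we prove optimality only in the cases of part (3). Some restriction is necessary, because for type $(p-1,1)$ with $p\ge5$ the exponent is attained over no finite field (Proposition~\ref{prop:finite}).

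{\bf Structure of this document:} Section \ref{sec:prelim} fixes notation, and section \ref{sec:statement} gives the precise statements. Section \ref{sec:content} constructs the content function. The three parts of Theorem~\ref{thm:A} are proved in sections \ref{sec:upper}, \ref{sec:generic} and \ref{sec:prime}. Section \ref{sec:complements} treats curves and returns to finite fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digits}
We write $v(N)$ for the $p$-adic valuation of $N$, and $N_k$ for its $k$th digit in base $p$. We write $i\preceq N$ if $i_k\le N_k$ for all $k$. By Lucas' theorem $\binom Ni\equiv\prod_k\binom{N_k}{i_k}\pmod p$, and this is nonzero exactly when $i\preceq N$.

\subsection{The nilpotence index and paths}
For a locally nilpotent operator $T$ and $f\ne0$, let $N_T(f)=\max\{k:T^kf\ne0\}$. This does not change under extension of scalars. There is a \emph{step} from $n$ to $n'$ if $y^{n'}$ occurs in $T(y^n)$, and its \emph{weight} is the corresponding coefficient. A \emph{path} is a sequence of steps, and its weight is the product of their weights. The coefficient of $y^{n'}$ in $T^k(y^n)$ is the total weight of the paths of length $k$ from $n$ to $n'$.

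\subsection{Recursion operators}
Given $T$, let $\TT:K[X,y]\to K[y]$ be the $K[y]$-linear map with $\TT(X^n)=T(y^n)$. A polynomial $P$, monic in $X$, is a \emph{companion polynomial} of $T$ if $\TT$ kills the ideal $(P)$. The operator $T$ lowers degrees exactly when $\TT$ lowers total degrees.

From now on, $P=H-G$ with $H$ homogeneous of degree $d$ and $G$ of total degree less than $d$. Any choice of initial values $T(y^r)$ of degree less than $r$, for $0\le r<d$, extends uniquely to a degree-lowering operator with companion polynomial $P$.

For $Y\in K[y]$ and $a\in K$, put $\partial T=TY-aYT$, where $Y$ acts by multiplication. Then
\begin{equation}\label{eq:partial}
(\partial^iT)(y^r)=\TT\bigl(X^r(Y(X)-aY(y))^i\bigr).
\end{equation}

\begin{fact}\label{fact:constant}
Let $h$ have type $(e,m)$, so that $p\nmid e$. If $n\ge1$ and $X^n$ is congruent to a constant modulo $h$, then $e\mid n$ and $p^{v(n)}\ge m$. In particular $n\ge\pi$.
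\end{fact}

Indeed, all roots $\gamma$ of $h$ then have the same $n$th power, and each root of $X^n-\gamma^n$ has multiplicity $p^{v(n)}$.

\section{The sharp Nilpotence Growth Theorem}\label{sec:statement}

\subsection{Statement of the results}
Fix a type $(e,m)$ whose period satisfies $\pi\ge2$ and $(p,\pi)\neq(2,2)$. In subsection \ref{sec:ctype} we define an explicit function $c=c_{e,m}:\N\to\N$ with
\[
c(n)\asymp n^{\alpha_p(\pi)}.
\]

\begin{thm}[Upper bound]\label{thm:upper}
Let $K$ be a field of characteristic $p$. Every degree-lowering operator $T$ of type $(e,m)$ on $K[y]$ satisfies $N_T(y^n)\le c(n)$ for all $n$.
\end{thm}

\begin{thm}[Generic equality]\label{thm:generic}
Let $K$ be algebraically closed of characteristic $p$, and let $h=\prod_\nu(X-\gamma_\nu)\in K[X]$ have type $(e,m)$. There are a purely transcendental extension $L$ of $K$, an element $t\in L^\times$, and a degree-lowering operator $T$ on $L[y]$, whose companion polynomial has leading form $\prod_\nu(X-t\gamma_\nu y)$, such that $N_T(y^n)=c(n)$ for all $n$.
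\end{thm}

\begin{thm}[Sharpness over the prime field]\label{thm:prime}
Let $q=p^s\ge3$, with $p$ or $s$ odd. There is a degree-lowering operator $T$ on $\F_p[y]$, with companion polynomial $X^q-y^q-y^{q-1}$, such that $N_T(y^n)\gg n^{\alpha_p(q)}$ for infinitely many $n$.
\end{thm}

\subsection{Discussion}
\begin{enumerate}
\item {\bf Comparison with the NGT:} The proof in \cite[\S6.3]{Med} replaces $P$ by a multiple with leading form $X^{d'}-y^{d'}$, and takes a power $b\ge d'$ of $p$. By Fact \ref{fact:constant}, $b\ge\pi$.

An operator of type $(1,m)$ also has type $(1,m+1)$, so Theorems \ref{thm:upper} and \ref{thm:generic} show that $\alpha_p$ is nondecreasing. For $b=p^s$, equation \eqref{eq:alpha} reads
\begin{equation}\label{eq:betaq}
\beta^s=(p-1)(1+\beta+\dots+\beta^{s-1}).
\end{equation}
The right side is at most $b-1$, and is less than $b-1$ if $s\ge2$. Hence $\alpha_p(\pi)\le\alpha_p(b)\le\log(b-1)/\log b$, with strict inequality if $b>p$. For example, $\alpha_2(3)=\alpha_2(4)=\log_2\frac{1+\sqrt5}2\approx0.694$, whereas $\log_43\approx0.792$.

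\item {\bf The size of the exponent:} Put $\delta_i=p-1-\lambda_i$. Then $\sum\delta_ip^{-i}=1/\pi$, and \eqref{eq:alpha} becomes $(p-\beta)/(\beta-1)=\sum\delta_i\beta^{-i}$. We have $\delta_i=0$ for $i<i_0:=\lceil\log_p\pi\rceil$, so $p-\beta\ll\beta^{-i_0}$, and therefore $(p/\beta)^{2i_0}\to1$ as $\pi\to\infty$. The terms with $i>2i_0$ contribute $O(\pi^{-2})$. So $p-\beta\sim(p-1)/\pi$, which is \eqref{eq:asymp}.

The same equation gives the Hausdorff dimension of the set of points of the circle whose orbit under $x\mapsto px$ avoids $(0,1/\pi)$; see \cite{Urb, CT}. We do not use this.

\item {\bf Finite fields and finite rings:} Over $\F_Q$ we have $\pi\le(Q^d-1)/(Q-1)$, by Fact \ref{fact:constant} applied to the order of $X$ in $(\F_Q[X]/h)^\times/\F_Q^\times$. Over a finite ring, the reduction in \cite[\S6.2]{Med} bounds $N_T$, up to a constant factor, in terms of the operators over the residue fields. So the largest of their exponents works.

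\item {\bf The hypothesis on the roots:} Suppose that $h$ has roots $\gamma\ne0$ and $\gamma'$, and that $\gamma'/\gamma$ is not a root of unity (we allow $\gamma'=0$). Then $T(y^n)=(\gamma^n-\gamma'^n)y^{n-1}$ has companion polynomial $H$, and $N_T(y^n)=n$. Compare the examples in \cite[\S3.2]{Med}.

\item {\bf The excluded periods:} If $\pi=1$, then $T=0$. If $\pi=p=2$, the induction of subsection \ref{sec:ppower} bounds $N_T(y^n)$ by the binary digit sum of $n$.
\end{enumerate}

\section{The content function and its properties}\label{sec:content}

\subsection{Definition}
Call $\delta\in(0,1)$ \emph{admissible} if the fractional parts $\{p^k\delta\}$ satisfy
\[
\delta\le\{p^k\delta\}\le1-\delta\qquad\text{for all }k\ge0 .
\]
If $\pi$ is a positive integer that is not a power of $p$, then $1/\pi$ is admissible. Fix an admissible $\delta$ and an integer $e\ge1$, and put
\[
w_k=\lfloor e\delta p^k\rfloor,\qquad b_k=ep^k-1-w_k .
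\]
Write $n=eN+r$ with $0\le r<e$, and regard $r,N_0,N_1,\dots$ as the digits of $n$.

\begin{defn}
The \emph{content function} of $(e,\delta)$ is
\[
c(n)=r+\sum_kN_kc_k,\qquad\text{where}\quad c_k=1+c(b_k).
\]
\end{defn}

Since $0\le b_k<ep^k$, the value $c(b_k)$ involves only $c_0,\dots,c_{k-1}$, so the definition is not circular. For $0\le x<ep^k$, the numbers $x$ and $ep^k-1-x$ have complementary digits, so their contents add up to $c(ep^k-1)$. In particular,
\begin{equation}\label{eq:complement}
c(ep^k-1)=c_k-1+c(w_k).
\end{equation}
It follows that $c(n)\le c(n-1)+1$ for all $n\geq1$. This is clear if $e\nmid n$. If $e\mid n$ and $k=v(n/e)$, then $c(n)-c(n-1)=c_k-c(ep^k-1)=1-c(w_k)$.

\subsection{Three properties}
The function $c$ is not monotonic, but it respects the order relative to $b_k$.

\begin{lemma}[Threshold property]\label{lem:threshold}
For $0\le x<ep^k$, we have $c(x)<c_k$ if and only if $x\le b_k$. Moreover $c(b_k+1)\le c_k$.
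\end{lemma}

\begin{proof}
The last claim holds because $c(b_k+1)\le c(b_k)+1$. By taking complements, the first claim is equivalent to the following: for $0\le x<ep^k$, we have $c(x)\ge c(w_k)$ if and only if $x\ge w_k$.

We prove this by induction on $k$. Let $x\ne w_k$, and consider the most significant digit in which they differ. If it is the digit $r$, the claim is clear. Otherwise it is the digit of weight $c_j$, for some $j<k$. The remainder of $w_k$ modulo $ep^j$ is $w'=\lfloor ep^j\{p^{k-j}\delta\}\rfloor$. Admissibility gives $w_j\le w'\le b_j+1$. The two forms of the inductive hypothesis then give $c(w_j)\le c(w')\le c_j$.

If $x>w_k$, then $c(x)-c(w_k)\ge c_j-c(w')\ge0$. If $x<w_k$, then by \eqref{eq:complement}
\[
c(w_k)-c(x)\ge c_j+c(w')-c(ep^j-1)=1+c(w')-c(w_j)\ge1 .\qedhere
\]
\end{proof}

\begin{lemma}[Subadditivity]\label{lem:subadd}
We have $c(x+x')\le c(x)+c(x')$ for all $x,x'\in\N$.
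\end{lemma}

\begin{proof}
A carry out of the digit $r$ changes the content by $c_0-e=-w_0\le0$. A carry out of the digit $N_k$ changes it by $c_{k+1}-pc_k$. So it suffices to show that $c_{k+1}\le pc_k$.

By induction on $k$, we may use subadditivity for sums less than $ep^{k+1}$. Since $w_{k+1}\ge pw_k$, we have $b_{k+1}<p(b_k+1)$. Thus $b_{k+1}$ is a sum of $p$ natural numbers that are at most $b_k+1$, one of which is at most $b_k$. Lemma \ref{lem:threshold} gives $c(b_{k+1})\le pc_k-1$.
\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
Write $1-\delta=\sum\lambda_ip^{-i}$ in base $p$, and define $\beta\in(1,p)$ by $\sum\lambda_i\beta^{-i}=1$. Then $c_k\asymp\beta^k$ and $c(n)\asymp n^{\log_p\beta}$.
\end{lemma}

\begin{proof}
By admissibility, $(1-\delta)p^k$ is never an integer. Since $b_k$ is the largest integer less than $e(1-\delta)p^k$, we get $\lfloor b_k/e\rfloor=\lfloor(1-\delta)p^k\rfloor$. Hence
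\[
c_k=\theta_k+\sum_{i=1}^k\lambda_ic_{k-i}\qquad\text{with }1\le\theta_k\le e .
\]
Put $u_k=c_k\beta^{-k}$. Then $u_k\le e\beta^{-k}+\max_{j<k}u_j$, so the $u_k$ are bounded above. Let $\kappa=(\beta-1)/(p-1)$. If $u_j\ge\kappa$ for all $j<k$, then
\[
u_k\ge\beta^{-k}+\kappa\Bigl(1-\sum_{i>k}\lambda_i\beta^{-i}\Bigr)\ge\kappa .
\]
So $c_k\asymp\beta^k$. Finally, if $ep^k\le n<ep^{k+1}$, then $c_k\le c(n)\le e+(p-1)(c_0+\dots+c_k)$.
\end{proof}

\subsection{The content function of a type}\label{sec:ctype}
If $\pi=em$ is not a power of $p$, let $c_{e,m}$ be the content function of $(e,1/\pi)$. Here $w_k=\lfloor p^k/m\rfloor$. If $\pi=q=p^s\ge3$, then $(e,m)=(1,q)$, and we set $c_{1,q}=c_{1,q-1}$.

\begin{lemma}\label{lem:q}
Let $c=c_{1,q}$ and $k\geq0$. Then:
\begin{enumerate}
\item $c(n)=n$ for $n<q$;
\item $c_{k+s}=c((q-1)p^k)=(p-1)(c_k+\dots+c_{k+s-1})$;
\item $c(up^k)+c(u'p^k)\le c_{k+s}$ whenever $u+u'\le q-1$.
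\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_k=\lfloor p^k/(q-1)\rfloor$. For $k<s$ this is zero, so $c_k=p^k$, which gives (1).

Next, $w_{k+s}=p^k+w_k$, so $b_{k+s}=(q-2)p^k+b_k$. Therefore $c_{k+s}=c((q-2)p^k)+c_k$, which is (2).

By (1) and (2), $c_{k+j}>(p-1)(c_k+\dots+c_{k+j-1})$ for $0\le j<s$. So $u\mapsto c(up^k)$ is increasing on $\{0,\dots,q-1\}$, and we may assume in (3) that $u+u'=q-1$. Then the digits of $u$ and $u'$ are complementary, and (3) follows from (2).
\end{proof}

Comparing (2) with \eqref{eq:betaq} shows that $\alpha_p(q-1)=\alpha_p(q)$. So Lemma \ref{lem:growth} gives $c_{e,m}(n)\asymp n^{\alpha_p(\pi)}$ for every type.

\section{The upper bound}\label{sec:upper}

\subsection{A commutator criterion}
We state the main step for modules, because it will be used again in section \ref{sec:complements}. Let $M$ be a free $K[Y]$-module with basis $f_0,\dots,f_{e-1}$, and put $f_{eN+r}=Y^Nf_r$. For $f\in M$, let $\deg f$ be the largest $n$ such that $f_n$ occurs in $f$. Fix $a\in K$, and write $\partial U=UY-aYU$ for a $K$-linear operator $U$ on $M$.

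\begin{prop}\label{prop:criterion}
Let $\delta$ be admissible, and let $c$ be the content function of $(e,\delta)$. Suppose that a $K$-linear operator $T$ on $M$ satisfies
\begin{equation}\label{eq:criterion}
\deg\,(\partial^iT)(f_r)\le r+ei-1-\lfloor e\delta i\rfloor\qquad(0\le r<e,\ i\ge0).
\end{equation}
Then $c(n')<c(n)$ whenever $f_{n'}$ occurs in $Tf_n$. In particular $N_T(f_n)\le c(n)$.
\end{prop}

\begin{proof}
Let $n=eN+r$. Right multiplication by $Y$ is the sum of two commuting operations, namely $\partial$ and left multiplication by $aY$. So
\begin{equation}\label{eq:binomial}
Tf_n=\sum_{i\preceq N}\binom Ni(aY)^{N-i}(\partial^iT)(f_r).
\end{equation}
Since $\lfloor e\delta i\rfloor\ge\sum_ki_kw_k$, it follows that $n'=e(N-i)+x$ for some $i\preceq N$ and some $x$ with
\[
0\le x<r+\sum_ki_k(b_k+1).
\]
Write $x$ as a sum of natural numbers, one bounded by $r$ and, for each $k$, $i_k$ others bounded by $b_k+1$. At least one of the summands is strictly below its bound. Lemmas \ref{lem:threshold} and \ref{lem:subadd} give $c(x)<r+\sum i_kc_k$.

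Since $i\preceq N$, we have $c(e(N-i))=c(n)-r-\sum i_kc_k$. One more use of subadditivity gives $c(n')<c(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} when $\pi$ is not a power of $p$}\label{sec:nonppower}
We may assume that $K$ is algebraically closed. Let $a$ be the common $e$th power of the roots of $h$, and put $\xi=X^e-ay^e$. Then $\xi^m=HS$ for some homogeneous $S$, so
\begin{equation}\label{eq:xi}
\xi^m\equiv GS\pmod P,\qquad \deg GS\le em-1 .
\end{equation}
Thus $X^r\xi^i$ is congruent modulo $P$ to a polynomial of total degree at most $r+ei-\lfloor i/m\rfloor$, and $\TT$ lowers this degree further. By \eqref{eq:partial}, condition \eqref{eq:criterion} holds with $Y=y^e$, $f_r=y^r$ and $\delta=1/(em)$. \qed

\subsection{Proof of Theorem \ref{thm:upper} when $\pi=q=p^s$}\label{sec:ppower}
Here $P=X^q-ay^q-G$ for some $a\in K$. We show by strong induction on $n$ that $c(n')<c(n)$ for every step from $n$ to $n'$. For $n<q$ this is Lemma \ref{lem:q}(1).

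Let $n\ge q$. Choose $k\ge0$ with $n_{k+s}\neq0$, and put $z=n-qp^k$, so that $c(n)=c(z)+c_{k+s}$. Since $\TT$ kills $X^zP^{p^k}$, the polynomial $T(y^n)$ is a linear combination of terms
\[
y^{u'p^k}\,T(y^{z+up^k}),\qquad\text{with }(u,u')=(0,q)\text{ or }u+u'\le q-1 .
\]
If $y^{n'}$ occurs in such a term, then subadditivity, the inductive hypothesis and Lemma \ref{lem:q}(3) give
\[
c(n')<c(u'p^k)+c(z+up^k)\le c(z)+c(up^k)+c(u'p^k)\le c(z)+c_{k+s}=c(n).
\]
This completes the proof of Theorem \ref{thm:upper}. \qed

\section{Equality for generic operators}\label{sec:generic}

We prove Theorem \ref{thm:generic}. The case of type $(1,q)$ follows from the case of type $(1,q-1)$: the content functions are the same, and we may multiply the companion polynomial by $X-t\gamma_1y$. So assume that $\pi$ is not a power of $p$, and keep the notation of subsection \ref{sec:nonppower}.

\subsection{The greedy step}
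For $n\ge1$, put
\[
g(n)=\begin{cases}n-1&\text{if }e\nmid n,\\ n-1-w_k&\text{if }e\mid n\text{ and }k=v(n/e).\end{cases}
\]

\begin{lemma}\label{lem:greedy}
We have $c(g(n))=c(n)-1$, and $c(x)\ge c(n)$ for $g(n)<x\le n$.
\end{lemma}

\begin{proof}
This is clear if $e\nmid n$. Otherwise $g(n)=n-ep^k+b_k$, and $c(n-ep^k+x)=c(n)-c_k+c(x)$ for $0\le x<ep^k$. Now apply Lemma \ref{lem:threshold}.
\end{proof}

\begin{lemma}\label{lem:exists}
For each $n\ge1$, there is a degree-lowering operator $T$ on $K[y]$, whose companion polynomial has leading form $H$, such that $y^{g(n)}$ occurs in $T(y^n)$.
\end{lemma}

\begin{proof}
For any operator with leading form $H$, let $\ell$ be the linear functional on $K[X]$ that sends $X^j$ to the coefficient of $y^{j-1}$ in $T(y^j)$. If $F$ is homogeneous of degree $f$, then the coefficient of $y^{f-1}$ in $\TT(F)$ is $\ell(F(X,1))$. The functional $\ell$ kills $1$ and the ideal $(h)$. Conversely, for any $G$, every such functional arises from suitable initial values. So we can arrange that $\ell(F)\ne0$ for any given $F$ that is not constant modulo $h$.

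Suppose first that $e\nmid n$, or that $p^{v(n)}<m$. Then $g(n)=n-1$, and $X^n$ is not constant modulo $h$ by Fact \ref{fact:constant}. This settles these cases.

Now let $n=eN$ and $k=v(N)$, with $p^k\ge m$. Write $p^k=mw_k+\rho$, where $0\le\rho<m$ and $w_k\ge1$. In \eqref{eq:binomial} the term $i=0$ vanishes, and every other $i$ is a multiple of $p^k$. The terms with $i\ge2p^k$ have degree at most $n-1-2w_k<g(n)$. Take $G$ homogeneous of degree $d-1$. By \eqref{eq:xi}, the coefficient of $y^{g(n)}$ in $T(y^n)$ is then a nonzero multiple of $\ell(F)$, where
\[
F=\xi^\rho(GS)^{w_k}\big|_{y=1}.
\]
Let $\gamma$ be a root of $h$ of multiplicity $m$. Since $X^e-a$ is separable, $S(\gamma,1)\ne0$.

If $\rho>0$, take $G=y^{d-1}$. Then $F$ vanishes at $\gamma$ to order exactly $\rho$, and $0<\rho<m$. If $\rho=0$, then $m$ is a power of $p$, so $e>1$ and $h$ has another root $\gamma'$. Take $G=(X-\gamma'y)y^{d-2}$. Then $F$ vanishes at $\gamma'$ but not at $\gamma$. In both cases $F$ is not constant modulo $h$.
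\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
Let $T_0$ be the operator with companion polynomial $H-G$ for which the coefficients of $G$, and those of the initial values, are independent indeterminates. Every degree-lowering operator over $K$ with leading form $H$ is a specialization of $T_0$. By Lemma \ref{lem:exists}, $T_0$ therefore has a step from $n$ to $g(n)$ for every $n\ge1$.

Adjoin one more indeterminate $t$, and put $T(y^n)=t^nT_0(y^n)$. This operator has companion polynomial $t^dP(X/t,y)$, whose leading form is as required.

Fix $n$, and let $g^j$ denote the $j$th iterate of $g$. By Lemma \ref{lem:greedy}, the \emph{greedy path} $n,g(n),g^2(n),\dots$ reaches $0$ after exactly $c(n)$ steps. The same lemma shows that $c(x)>c(n)-j$ for $g^j(n)<x\le n$.

Let $n=x_0,x_1,\dots,x_{c(n)}=0$ be any path of length $c(n)$. Every step lowers the content, so $c(x_j)\le c(n)-j$, and hence $x_j\le g^j(n)$ for all $j$. The weight of this path for $T$ is $t^{\sum_jx_j}$ times its weight for $T_0$. So the greedy path contributes a strictly higher power of $t$ than any other, and $T^{c(n)}(y^n)\ne0$. Together with Theorem \ref{thm:upper}, this gives $N_T(y^n)=c(n)$. \qed

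\section{Sharpness over the prime field}\label{sec:prime}

We prove Theorem \ref{thm:prime}. Throughout, $q=p^s\ge3$ with $p$ or $s$ odd, and $\beta$ is given by \eqref{eq:betaq}. Note that $s\ge3$ if $p=2$.

\subsection{The operator}
Let $\SSS=\{q-p^j:0\le j<s\}$. If $p\mid s$, so that $p$ is odd, adjoin to $\SSS$ the smaller number $p^{s-1}$. Let $r_*=\min\SSS$. For $r\in\SSS$, let $r^-$ be the predecessor of $r$ in $\SSS\cup\{0\}$. For $0\le r<q$, define
\[
T(y^{qN+r})=\begin{cases}\displaystyle y^{r^-}(y^q+y^{q-1})^N=\sum_{i\preceq N}\binom Niy^{qN+r^--i}&\text{if }r\in\SSS,\\ 0&\text{otherwise.}\end{cases}
\]
This operator lowers degrees and has companion polynomial $X^q-y^q-y^{q-1}$.

We write $(N,r)$ for the exponent $qN+r$, and call it a \emph{state} if $r\in\SSS$. A path that ends in a state visits only states. Let $\varphi(r)$ be the number of elements of $\SSS$ that are at most $r$, and put
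\[
\Phi(N,r)=\varphi(r)+\sum_jN_jC_j,\qquad
C_j=\begin{cases}\varphi(q-p^j)+(p-1)(C_0+\dots+C_{j-1})&\text{if }j<s,\\ (p-1)(C_{j-s}+\dots+C_{j-1})&\text{if }j\ge s.\end{cases}
\]
The set $\SSS$ was chosen for the sake of the following lemma.

\begin{lemma}\label{lem:Cj}
We have $C_j\asymp\beta^j$, and no $C_j$ is divisible by $p$.
\end{lemma}

\begin{proof}
For $j\ge s$, the number $C_j\beta^{-j}$ is a weighted average of its $s$ predecessors, by \eqref{eq:betaq}. This gives the first claim.

Subtracting consecutive formulas gives, modulo $p$,
\[
C_{j+1}\equiv\varphi(q-p^{j+1})-\varphi(q-p^j)\quad(j<s),\qquad C_{j+1}\equiv C_{j-s}\quad(j\ge s).
\]
So the sequence has period $s+1$ modulo $p$. Its first $s+1$ terms are congruent to $s,-1,\dots,-1$ if $p\nmid s$, and to $s+1,-1,\dots,-1,-2$ if $p\mid s$.
\end{proof}

\subsection{Tight steps}
A \emph{tick} takes a state $(N,r)$ to $(N,r^-)$, and lowers $\Phi$ by one. We also define \emph{moves} $\eps_j$ of weight $N_j$:
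\begin{itemize}
\item for $j<s$, the move $\eps_j$ applies when $r=0$ and $v(N)=j$, and it gives $(N-1,q-p^j)$;
\item for $j\ge s$, it applies when $N_j\ne0$ and $N_{j-s}=\dots=N_{j-1}=0$, and it gives $(N-p^{j-s},r)$.
\end{itemize}
In both cases $\eps_j$ subtracts $p^j$ from the exponent and preserves $\Phi$. It lowers the digit $N_j$ by one, and changes the $\min(j,s)$ digits just below from $0$ to $p-1$.

\begin{lemma}\label{lem:tight}
Every step between states lowers $\Phi$. Call the step \emph{tight} if it lowers $\Phi$ by exactly one. The tight steps are the composites, ending in a state, of a tick and then a possibly empty sequence of moves of strictly increasing index. The weight of such a step is the product of the weights of its moves.
\end{lemma}

\begin{proof}
A step from $(N,r)$ is a tick followed by the subtraction of some $i\preceq N$. Let $i'$ be the remainder of $i$ modulo $q$. We subtract $i'$ first, and call the resulting residue $r'$. It is also the final residue, so $r'\in\SSS$.

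If $i'\le r^-$, then $N$ is unchanged, and $\Phi$ drops unless $i'=0$. Suppose that $i'>r^-$. Then $N$ becomes $N-1$, and $k:=v(N)\le v(i')<s$. We claim that $r'\le q-p^k$. Otherwise $r'=q-p^l$ with $l<k$. Since $r^-\equiv r'\pmod{p^k}$, we get $v(r^-)=l<s-1$. This forces $r^-=r'$ and $i'=q$, which is impossible. Subtracting $i'$ therefore lowers $\Phi$ by
\[
\varphi(r^-)+\varphi(q-p^k)-\varphi(r')\ge0 .
\]
Equality holds only if $r^-=0$ and $i'=p^k$, that is, for the move $\eps_k$.

Next, for $j=s,s+1,\dots$ in turn, we subtract $p^{j-s}$ from $N$ a total of $i_j$ times. The $j$th digit of $N$ is not affected by the subtractions of smaller index, and each subtraction of index $j$ lowers it by at most one. So it is nonzero before each of them. Let $k\in[j-s,j]$ be the position of the lowest nonzero digit at or above $j-s$. The subtraction lowers $\Phi$ by
\[
C_k-(p-1)(C_{j-s}+\dots+C_{k-1}).
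\]
This is positive if $k<j$. It is zero if $k=j$, which is the move $\eps_j$. That move cannot be made twice in succession. So in a tight step all digits of $i$ are $0$ or $1$, and Lucas' theorem gives the weight.
\end{proof}

\subsection{Bottlenecks}
Call $N\in\N$ \emph{rigid} if its base-$p$ expansion, written without leading zeros, contains neither $s$ consecutive digits $0$ nor $s$ consecutive digits $p-1$. For rigid $N\ge N'$, let $W(N,N')\in\F_p$ be the total weight of the \emph{tight paths} (paths made of tight steps) from $(N,r_*)$ to $(N',r_*)$. By Lemma \ref{lem:tight},
\begin{equation}\label{eq:W}
W(N,N')\ne0\quad\Longrightarrow\quad N_T(y^{qN+r_*})\ge\Phi(N,r_*)-\Phi(N',r_*).
\end{equation}

Suppose that a move $\eps_j$ with $j\ge s$ takes $M$ to $M-p^{j-s}$. Every integer in $[M-p^{j-s},M]$ has its digits in positions $j-s,\dots,j-1$ either all equal to $0$, below a nonzero digit, or all equal to $p-1$. So such a move cannot start at, end at, or jump over a rigid number.

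A tight path descending past a rigid $N$ must therefore arrive at $N$ by a move of index less than $s$, and then tick down to $(N,r_*)$. Consequently
\begin{equation}\label{eq:mult}
W(N'',N')=W(N'',N)\,W(N,N')\qquad\text{for rigid }N''\ge N\ge N'.
\end{equation}

\begin{prop}\label{prop:nonzero}
We have $W(N,N')\ne0$ for all rigid $N>N'$.
\end{prop}

\begin{proof}
We use induction on the largest valuation $k$ of an integer in $(N',N]$. By \eqref{eq:mult}, we may assume that $N'$ and $N$ are consecutive rigid numbers.

If $k<s$, no move of index $j\ge s$ can occur, since such a move crosses a multiple of $p^j$. There is then exactly one tight path, and its weight is nonzero.

Now let $k=j+s$ with $j\ge0$, and choose $z\in(N',N]$ with $v(z)=k$. Let $x$ be the $j$-digit number $111\ldots$ if $p$ is odd, and $1010\ldots$ if $p=2$; thus $x=0$ if $j=0$. Put
\[
B=z+p^j+x,\qquad A=z-2p^j+x .
\]

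\emph{The numbers $A$ and $B$ are rigid.} By the maximality of $k$, the rigid numbers $\lfloor N'/p^k\rfloor$ and $\lfloor N/p^k\rfloor$ differ only in their last digit. So every integer between them is rigid, and this includes $z/p^k$ and $z/p^k-1$. The digits of $B$ are those of $z/p^k$, whose last digit is not $0$, followed by $0^{s-1}\,1\,x$. The digits of $A$ are those of $z/p^k-1$, whose last digit is not $p-1$, followed by $(p-1)^{s-1}\,(p-2)\,x$. Neither word contains a forbidden run.

Since $A<z\le B$, it follows that $A\le N'<N\le B$. By \eqref{eq:mult}, it suffices to prove that $W(B,A)\ne0$. We will show that
\begin{equation}\label{eq:product}
W(B,A)=-z_k\,C_j\,W(p^j+x,x)^2 .
\end{equation}
The right side is nonzero, by Lemma \ref{lem:Cj} and the inductive hypothesis, because $p^j+x$ and $x$ are rigid and $j<k$.

\emph{The moves of index at least $j$.} Consider a tight path from $(B,r_*)$ to $(A,r_*)$, with current position $(M,r)$. The quotient $\lfloor M/p^j\rfloor$ descends from $u+1$ to $u-2$, where $u=z/p^j$. It is changed precisely by the moves of index at least $j$. No move has index greater than $k$, since $\lfloor M/p^{k+1}\rfloor$ is constant on $[A,B]$.

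When the quotient is $u\pm1$, the digit $M_j$ is nonzero, so the only candidate is $\eps_j$. When it is $u$, the digits $M_j,\dots,M_{k-1}$ vanish, so the only candidate is $\eps_k$, and this move always applies. Hence the path has exactly three moves of index at least $j$. They are $\eps_j,\eps_k,\eps_j$, in this order, with weights $1,z_k,-1$.

\emph{The low part of the path.} Now follow the pair $(M\bmod p^j,r)$. The move $\eps_k$ neither depends on this pair nor changes it. Ticks and moves of index less than $j$ involve this pair alone. After the first $\eps_j$ we have $M\bmod p^j\ge x$, and before the second we have $M\bmod p^j\le x$. By the argument given for \eqref{eq:mult}, the pair equals $(x,r_*)$ at the end of some step in between.

Call a tight path from $(p^j+x,r_*)$ to $(x,r_*)$ a \emph{loop}. A loop has length $C_j$. It contains a single move of index at least $j$, namely $\eps_j$ with weight $1$. We have shown that a tight path from $(B,r_*)$ to $(A,r_*)$ amounts to an ordered pair of loops, together with a choice of the step in which $\eps_k$ is made.

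Suppose that $\eps_j$ occurs in step $t$ of the first loop and in step $t'$ of the second. Within a step, $\eps_k$ comes after $\eps_j$. So $\eps_k$ may be placed in any of the steps $t,t+1,\dots,C_j+t'-1$. Let $\mu(t)$ be the total weight of the loops in which $\eps_j$ occurs in step $t$. Then
\[
W(B,A)=-z_k\sum_{t,t'}\mu(t)\mu(t')\,(C_j+t'-t)=-z_k\,C_j\Bigl(\sum_t\mu(t)\Bigr)^2,
\]
because the terms in $t'$ and in $t$ cancel. This is \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
The number $0$ is rigid, and so are the infinitely many numbers $x$ used above. For every rigid $N$, Proposition \ref{prop:nonzero}, \eqref{eq:W} and Lemma \ref{lem:Cj} give
\[
N_T(y^{qN+r_*})\ge\sum_jN_jC_j\gg N^{\log_p\beta}.\qedhere
\]
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The NGT for rings of $S$-integers}
Let $C$ be a smooth connected projective curve over a finite field $\F$, and let $E$ be a nonzero effective divisor on $C$. The ring $\OO$ of functions regular outside $E$ is filtered by the spaces $V_n=H^0(C,nE)$.

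Let $\phi_1,\phi_2:C'\to C$ be finite flat morphisms of $\F$-schemes with $\phi_1^*E=\phi_2^*E=:E'$. Let $\OO'$ be the ring of regular functions on $C'\setminus E'$, viewed as an $\OO$-module through $\phi_2^*$. Let $\ell:\OO'\to\OO$ be any $\OO$-linear map, such as the trace. The operators of the NGT have the form $\ell\circ\phi_1^*$: take $C=\mathbb P^1$ and $E=\infty$, let $C'$ be the projective plane curve $P=0$, and let $\ell=\TT$.

\begin{thm}\label{thm:curves}
Suppose that $T=\ell\circ\phi_1^*$ is locally nilpotent and preserves every $V_n$. Then there is an $\alpha<1$ such that $N_T(f)\ll n^\alpha$ for all $n\ge1$ and all $f\in V_n$.
\end{thm}

\begin{proof}
Put $V'_n=H^0(C',nE')$. The map $\ell$ is a section over $C\setminus E$ of the vector bundle dual to $\phi_{2*}\OO_{C'}$. So there is a $\kappa\ge0$ with $\ell(V'_n)\subset V_{n+\kappa}$ for all $n$.

For large $g$, Riemann--Roch provides a $Y\in\OO$ with polar divisor exactly $gE$: take a sum of one function for each point of $E$. The ratio $\phi_1^*Y/\phi_2^*Y$ is a unit along $E'$. After replacing $Y$ by a power, we may assume that this ratio equals $1$ in the finite ring of functions on $(\kappa+2)E'$. Then $\xi=\phi_1^*Y-\phi_2^*Y$ lies in $V'_{g-\kappa-2}$.

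Let $\partial U=UY-YU$, which is a derivation. We have $(\partial^iT)f=\ell(\xi^i\phi_1^*f)$. So $\partial^iT$ maps $V_n$ into $V_{n+(g-2)i}$; for $i=0$ this holds by hypothesis. By the Leibniz rule, the same is true for every power of $T$.

Since $\dim V_n/V_{n-1}\le\deg E$, the operator $U=T^{\deg E}$ maps $V_n$ into $V_{n-1}$. Hence $\partial^iU$ maps $V_n$ into $V_{n+(g-1)i-1}$ for all $i\ge0$. By the Leibniz rule again,
\[
\partial^i(U^k)(V_n)\subset V_{n+(g-1)i-k}.
\]

The ring $\OO$ is free of rank $e=g\deg E$ over $\F[Y]$. Choose a basis $f_0,\dots,f_{e-1}$ that splits the vector bundle $Y_*\OO_C$ on $\mathbb P^1$. The degree of $f\neq 0$ in the sense of Proposition \ref{prop:criterion} then differs by a bounded amount from $\deg E\cdot\min\{n:f\in V_n\}$. So for a sufficiently large fixed $k$, we have $\deg\partial^i(U^k)(f_r)\le(e-1)i-1$ for all $i$ and $r$. Therefore $U^k$ satisfies \eqref{eq:criterion} with the admissible number $\delta=1/(e(p+1))$. Since $U^k$ is a fixed power of $T$, Proposition \ref{prop:criterion} and Lemma \ref{lem:growth} finish the proof.
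\end{proof}

\subsection{Comments on the exponent over finite fields}
One might hope that Theorem \ref{thm:prime} extends to every type. It does not.

\begin{prop}\label{prop:finite}
Let $p\ge5$, and let $T$ be an operator of type $(p-1,1)$ over a finite field of characteristic $p$. Then $N_T(y^n)\ll n^{\alpha'}$ for some $\alpha'<\alpha_p(p-1)$.
\end{prop}

\begin{proof}
Enlarge the field to $\F_Q$, with $Q=p^l$, so that $h$ splits. Its roots $\gamma_\nu$ are simple, so Hensel's lemma gives $P=\prod_\nu(X-\sigma_\nu)$ with
\[
\sigma_\nu=\gamma_\nu y+\kappa_\nu+O(1/y)\in\F_Q((1/y)).
\]
Extend $\TT$ linearly over this field. By Lagrange interpolation, $\TT(F)=\sum_\nu\omega_\nu F(\sigma_\nu,y)$, where
\[
\omega_\nu=\TT\Bigl(\prod_{\mu\ne\nu}\frac{X-\sigma_\mu}{\sigma_\nu-\sigma_\mu}\Bigr)=O(1/y).
\]

Let $Y=(y^Q-y)^{p-1}$, of degree $e'=(p-1)Q$, and let $a$ be the common value of the $\gamma_\nu^{p-1}$. Since $\gamma_\nu,\kappa_\nu\in\F_Q$, we have $\sigma_\nu^Q-\sigma_\nu=\gamma_\nu(y^Q-y)+O(1/y)$. Hence $Y(\sigma_\nu)-aY=O(y^{e'-Q-1})$.

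By \eqref{eq:partial}, condition \eqref{eq:criterion} holds with $e'$ in place of $e$, with $f_r=y^r$, and with $\delta=(Q+1)/e'$. In base $p$ we have $\delta=0.1^l2^\infty$, which is admissible because $p\ge5$. The digits of $1-\delta$ are $(p-2)^l(p-3)^\infty$, whereas those of $1-1/(p-1)$ are $(p-2)^\infty$. So Lemma \ref{lem:growth} gives a strictly smaller $\beta$.
\end{proof}

The exponent $\alpha'$ in this proof tends to $\alpha_p(p-1)$ as $Q\to\infty$. We do not know whether $\alpha_p(\pi)$ is always the supremum of the exponents that occur over finite fields. We also do not know whether $\alpha_2(2^s)$ is attained over $\F_2$ for even $s$. Our count fails there, since $C_j+\dots+C_{j+s}\equiv0\pmod2$ forces some $C_j$ to be even.

\end{document}
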